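\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\title{Forcing Quasirandomness in Regular Tournaments:\\ Six to Nine Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament $H$ \emph{forces quasirandomness in regular tournaments} if every nearly regular sequence of tournaments in which the density of $H$ tends to $2^{-\binom{v(H)}{2}}$ is quasirandom. These tournaments were classified up to five vertices by Noel, Ranganathan and Simbaqueba, and from ten vertices on by Kr\'al', Krnc, Ku\v{c}er\'ak, Lidick\'y and Volec. We prove that, from nine vertices on, they are exactly the transitive tournaments and the blow-ups of the cyclic triangle with transitive parts. We show that this description fails on six vertices, where we find two further examples and decide $49$ of the $56$ cases. We also decide all but at most $128$ of the $456$ cases on seven vertices. The arguments given here can be checked by hand.
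\end{abstract}

\section{Introduction}

A large structure which resembles a random one in a few well chosen respects must often resemble it in many others. This phenomenon, known as quasirandomness, was discovered for graphs by R\"odl~\cite{Rodl}, Thomason~\cite{Thomason} and Chung, Graham and Wilson~\cite{CGW}, and was carried over to tournaments by Chung and Graham~\cite{CG}. This paper concerns the question of when the frequency of a single subtournament is enough to certify quasirandomness.

For tournaments $H$ and $T$, the \emph{homomorphism density} $t(H,T)$ is the probability that a uniformly random map $V(H)\to V(T)$ sends every arc to an arc. We write $v(H)$ for the number of vertices of $H$ and $A(H)$ for its set of arcs. A sequence $(T_n)_{n\in\mathbb N}$ is \emph{quasirandom} if $t(H,T_n)\to 2^{-\binom{v(H)}2}$ for every tournament $H$. A tournament $H$ \emph{forces quasirandomness} if this limit for $H$ alone, together with $v(T_n)\to\infty$, implies that the sequence is quasirandom. The transitive tournament $TT_k$ does so for all $k\geq4$~\cite{Lovasz,CR}, and so does one non-transitive tournament on five vertices~\cite{CPS}. There are no other examples~\cite{BLSS,Hancock}.

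Noel, Ranganathan and Simbaqueba~\cite{NRS} proposed restricting attention to \emph{nearly regular} sequences. These are the sequences in which, for each $\varepsilon>0$, the proportion of vertices of $T_n$ whose out-degree differs from $v(T_n)/2$ by more than $\varepsilon v(T_n)$ tends to zero.

\begin{defn}
A tournament $H$ \emph{forces quasirandomness in regular tournaments} if every nearly regular sequence with $t(H,T_n)\to2^{-\binom{v(H)}2}$ is quasirandom.
\end{defn}

They determined which tournaments on at most five vertices have this property and asked for a full classification. Kr\'al', Krnc, Ku\v{c}er\'ak, Lidick\'y and Volec~\cite{KKKLV} then reduced the problem to finitely many cases. Let $T[a,b,c]$ be obtained from the cyclic triangle $C_3$ by replacing its vertices with $TT_a$, $TT_b$ and $TT_c$. We call a tournament \emph{standard} if it is transitive or isomorphic to some $T[a,b,c]$. We call it \emph{exceptional} if it is not standard but forces quasirandomness in regular tournaments.

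\begin{thm}[See~\cite{NRS,KKKLV}]\label{th:known}
Every standard tournament on at least four vertices forces quasirandomness in regular tournaments. There are exactly six exceptional tournaments on at most five vertices, and there are none on ten or more vertices.
\end{thm}

This leaves the orders $6,7,8$ and $9$, for which there are $56$, $456$, $6880$ and $191536$ tournaments, respectively. To state our result we name a few of them. Let $J^+$ and $J^-$ be obtained from a tournament $J$ by adding a source and a sink, respectively. The \emph{converse} of a tournament is obtained by reversing all of its arcs. We keep the numbering of~\cite{NRS} for four tournaments on five vertices.
\begin{itemize}
\item $H_{12}$ is obtained from $C_3$ by replacing one vertex with a copy of $C_3$.
\item $H_{17}$ has vertices $1,\dots,5$, with arcs $i\to i+1$ and arcs $j\to i$ for $j\geq i+2$. This is the tournament found in~\cite{CPS}.
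\item $H_{18}$ is obtained from $H_{17}$ by reversing the arc between $2$ and $4$.
\item $H_{19}$ has vertex set $\mathbb Z_5$, with arcs $i\to i+1$ and $i\to i+2$.
\end{itemize}
Each of these is isomorphic to its converse. Starting from $TT_6$ with arcs $i\to j$ for $1\leq i<j\leq6$, let $Y_1$ be obtained by reversing the arcs $14$ and $26$, and $Y_2$ by reversing the arcs $14$ and $36$.

A \emph{diamond} is a copy of $C_3^+$ or $C_3^-$. Two vertices are \emph{twins} if every other vertex dominates both or neither of them, and \emph{anti-twins} if every other vertex dominates exactly one of them. Our main result is the following.

\begin{thm}\label{th:main}
\leavevmode
\begin{enumerate}[(i)]
\item\label{it:nine} A tournament on at least nine vertices forces quasirandomness in regular tournaments if and only if it is standard.
\item\label{it:six} The tournaments $H_{17}^+$ and $H_{17}^-$ are exceptional. No other tournament on six vertices is exceptional, except possibly $H_{12}^{+}$, $H_{12}^-$, $H_{18}^{+}$, $H_{18}^-$, $Y_1$, the converse of $Y_1$, and $Y_2$.
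\item\label{it:seven} An exceptional tournament on seven vertices has no twins or anti-twins and has exactly $10$ or $12$ diamonds. At most $128$ tournaments fit this description.
\item\label{it:eight} An exceptional tournament on eight vertices has no twins or anti-twins, has at least $18$ diamonds, and has a vertex of in-degree or out-degree at most one.
\end{enumerate}
\end{thm}

Thus, on six vertices, seven tournaments force quasirandomness in regular tournaments, $42$ do not, and seven are undecided. We are not aware of an earlier exceptional tournament with more than five vertices. The theorem does not complete the classification; in particular, we do not know whether ``nine'' in \ref{it:nine} can be replaced by ``eight'' or ``seven.''

The negative results come from regular hosts that contain too many copies of $H$. Using a blow-up of $H$ as a host goes back to Buci\'c, Long, Shapira and Sudakov~\cite{BLSS}. Twins and the Paley tournaments on $7$ and $11$ vertices were used by Hancock et al.~\cite{Hancock} in the problem without regularity. We add two ingredients. The first is to make an arbitrary host regular by passing to the double cover from the theory of switching~\cite{BC}, which lets us treat a whole switching class at once. The second, used on nine vertices, is to glue two copies of $H$ so that the source of one is an ordinary vertex of the other.

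Section~\ref{sec:prelim} collects the facts that we need about tournament limits and switching. Section~\ref{sec:red} gives general criteria for a tournament not to be exceptional, and Section~\ref{sec:neg} applies them to each order. In Section~\ref{sec:pos} we treat $H_{17}^\pm$ and deduce Theorem~\ref{th:main}. Open questions are in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

A \emph{tournamenton} on a standard probability space $\Omega$ is a measurable function $W:\Omega^2\to[0,1]$ with $W(x,y)+W(y,x)=1$. One usually takes $\Omega=[0,1]$, and any other choice can be pulled back to $[0,1]$ without changing the quantities below. In particular, finite spaces correspond to step functions. We set
\[t(H,W):=\int_{\Omega^{V(H)}}\prod_{uv\in A(H)}W(x_u,x_v)\,dx,\]
and say that $W$ is \emph{regular} if $\int W(x,y)\,dy=1/2$ for almost every $x$. We write $W\equiv1/2$ if $W=1/2$ almost everywhere. We rely on three known results.

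\begin{prop}[{\cite[Sections 2 and 3]{NRS}}]\label{prop:limit}
A tournament $H$ on $k$ vertices forces quasirandomness in regular tournaments if and only if every regular tournamenton $W$ with $t(H,W)=2^{-\binom k2}$ satisfies $W\equiv1/2$. It does not do so if there are regular tournamentons $W_0,W_1$ with $t(H,W_0)<2^{-\binom k2}<t(H,W_1)$.
\end{prop}

\begin{thm}[{\cite[Section 3]{KKKLV}}]\label{th:zero}
If $H$ is not standard, then $t(H,W)=0$ for some regular tournamenton $W$.
\end{thm}

\begin{thm}[\cite{CPS,CR,Lovasz}]\label{th:H17}
Every tournamenton $W$ satisfies $t(H_{17},W)\leq2^{-10}\leq t(TT_5,W)$. In each of the two inequalities, equality holds only if $W\equiv1/2$.
\end{thm}

A \emph{kernel} is an antisymmetric measurable function $U:\Omega^2\to[-1,1]$. It corresponds to the tournamenton $(1+U)/2$, which is regular exactly when $\int U(x,y)\,dy=0$ for almost every $x$. For $H$ on $k$ vertices, put
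\[\Lambda(H,U):=2^{\binom k2}\,t\left(H,\tfrac{1+U}2\right)=\int\prod_{uv\in A(H)}\bigl(1+U(x_u,x_v)\bigr)\,dx.\]
Given a tournament $T$, let $U_T$ be the kernel on $V(T)$ with $U_T(u,v)=1$ for $uv\in A(T)$ and $U_T(v,v)=0$, and let $W_T=(1+U_T)/2$. The measure on $V(T)$ is uniform unless weights are specified. For a prime $q\equiv3\pmod 4$, the \emph{Paley tournament} $P_q$ has vertex set $\mathbb Z_q$, with $x\to y$ when $y-x$ is a non-zero square. It is regular.

For $X\subseteq V(H)$, the \emph{switching} $H^X$ is obtained by reversing all arcs between $X$ and its complement. The switchings of $H$, up to isomorphism, form its \emph{switching class}. Let $\tau(H)$ be the number of pairs of twins or anti-twins in $H$, where $v(H)\geq3$. Switching interchanges these two kinds of pair when $X$ contains exactly one of the two vertices, and preserves the kind otherwise. So $\tau$ is constant on switching classes.

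Let $\delta(H)$ be the number of diamonds in $H$. Call a cycle of length four in the underlying complete graph \emph{positive} if an even number of its arcs point against a direction of traversal, and \emph{negative} otherwise. Switching preserves this sign. All three such cycles in a diamond are negative, while exactly one is negative in $TT_4$ and in $T[2,1,1]$. Hence $\delta$ is also constant on switching classes. Directly from the definitions,
\begin{equation}\label{eq:plus}
\begin{aligned}
\tau(J^+)&=\#\{\text{sources of }J\}+\#\{\text{sinks of }J\}+\#\{\text{pairs of twins in }J\},\\
\delta(J^+)&=\delta(J)+\#\{\text{cyclic triangles in }J\}.
\end{aligned}
\end{equation}

\section{Basic Reductions}\label{sec:red}

Throughout this section, $H$ is a tournament on $k\geq4$ vertices. Say that $H$ is \emph{abundant} if $t(H,W)>2^{-\binom k2}$ for some regular tournamenton $W$. Replacing $W(x,y)$ by $W(y,x)$ shows that the converse of an abundant tournament is abundant. Proposition~\ref{prop:limit} and Theorem~\ref{th:zero} immediately give the following.

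\begin{lem}\label{lem:abundant}
An abundant tournament is not exceptional.
\end{lem}

Our first criterion balances a blow-up of $H$ with one additional part.

\begin{lem}\label{lem:degree}
Let $\Delta$ be the maximum of $|d^+(v)-d^-(v)|$ over $v\in V(H)$. If $k+\Delta<2^{(k-1)/2}$, then $H$ is abundant.
\end{lem}

\begin{proof}
Give each vertex of $H$ weight $1/(k+\Delta)$. If $\Delta>0$, add a point $c$ of weight $\Delta/(k+\Delta)$ and extend $U_H$ by $U(v,c)=(d^-(v)-d^+(v))/\Delta$. The row of each $v\in V(H)$ integrates to zero. So does the row of $c$, since $\sum_v(d^+(v)-d^-(v))=0$. In the resulting regular tournamenton, $H$ has density at least $(k+\Delta)^{-k}>2^{-\binom k2}$.
\end{proof}

For a kernel $U$ on $\Omega$, define a kernel $\widehat U$ on $\Omega\times\{-1,1\}$, with the uniform measure on the second factor, by
\[\widehat U\bigl((x,\sigma),(x',\sigma')\bigr):=\sigma\sigma'\,U(x,x').\]
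The tournamenton $(1+\widehat U)/2$ is regular for every $U$. Since $1-U(x,x')=1+U(x',x)$, conditioning on the signs gives
\begin{equation}\label{eq:double}
\Lambda(H,\widehat U)=2^{-k}\sum_{X\subseteq V(H)}\Lambda(H^X,U).
\end{equation}
The next three lemmas come from three choices of $U$.

\begin{lem}\label{lem:twins}
If $2^{k-3}\tau(H)>\binom k2$, then $H$ is abundant.
\end{lem}

\begin{proof}
Let $R$ be a uniformly random tournament on $q$ vertices, and let $G$ be a switching of $H$. Then $q^k\Lambda(G,U_R)$ is the sum, over all $f:V(G)\to V(R)$, of the non-negative numbers
\[\prod_{uv\in A(G)}\bigl(1+U_R(f(u),f(v))\bigr).\]
If $f$ is injective, this product has expectation $1$. If $f$ identifies a pair of twins and nothing else, it has expectation $2^{k-2}$. Each of the $\tau(H)$ pairs is a pair of twins in $H^X$ for exactly half of the sets $X$. By \eqref{eq:double},
\[\mathbb E\,\Lambda(H,\widehat{U_R})\geq1+\frac{2^{k-3}\tau(H)-\binom k2}{q}-O(q^{-2}),\]
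which exceeds $1$ for large $q$.
\end{proof}

\begin{lem}\label{lem:diamonds}
If $4\delta(H)<\binom k4$, then $H$ is abundant.
\end{lem}

\begin{proof}
Let $U=U_{C_3}$, and expand $\Lambda(H,\theta\widehat U)$ as a polynomial in $\theta$, with one term for each set of arcs of $H$. Averaging over the signs removes every set in which some vertex has odd degree. The remaining non-empty sets of at most four arcs are triangles and $4$-cycles. A triangle contributes zero, because exchanging two of its variables negates the integrand. A $4$-cycle contributes $\gamma\theta^4$ if it is positive and $-\gamma\theta^4$ if it is negative, where
\[\gamma=\iint\left(\int U(x,y)U(y,z)\,dy\right)^2dx\,dz>0.\]
The signs sum to $-3$ on a diamond and to $1$ on any other set of four vertices. Therefore
\[\Lambda(H,\theta\widehat U)=1+\left(\tbinom k4-4\delta(H)\right)\gamma\theta^4+O(\theta^5),\]
which exceeds $1$ for small $\theta>0$.
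\end{proof}

Call a map $f:V(H)\to V(T)$ \emph{admissible} if there is a set $X$ such that every arc $uv$ of $H^X$ satisfies $f(u)=f(v)$ or $f(u)f(v)\in A(T)$. Let $\kappa(f)$ be the number of unordered pairs of distinct vertices that $f$ identifies.

\begin{lem}\label{lem:count}
Let $T$ be a tournament with positive vertex weights $w$ summing to $1$. If
\[2^{\binom{k-1}2}\sum_{f\text{ admissible}}2^{-\kappa(f)}\prod_{u\in V(H)}w(f(u))>1,\]
then $H$ is abundant.
\end{lem}

\begin{proof}
Apply \eqref{eq:double} to $U_T$. An admissible map contributes $2^{\binom k2-\kappa(f)}\prod_uw(f(u))$ to the term of some set $X$, and the same amount to the term of its complement. All other contributions are non-negative, and $\binom k2-k+1=\binom{k-1}2$.
\end{proof}

\section{Negative Results}\label{sec:neg}

We begin with nine vertices, where the difficult tournaments are $J^+$ and $J^-$ with $J$ strongly connected. Let $J$ be a strongly connected tournament on eight vertices, and write $d(v)$ for the out-degree of $v$ in $J$. In the next two lemmas, ``degree'' means out-degree in $J$.

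\begin{defn}
Let $z\in V(J)$ have out-neighbourhood $N$, let $r=|N|$, and let $d_N$ denote out-degree in $J[N]$. The vertex $z$ is \emph{good} if there is an embedding $\pi$ of $J[N]$ into $J$ such that
\begin{equation}\label{eq:good}
8-r\leq d(v)+d(\pi(v))-d_N(v)\leq8\qquad\text{for all }v\in N.
\end{equation}
\end{defn}

\begin{lem}\label{lem:glue}
If $J$ has a good vertex, then $J^+$ is abundant.
\end{lem}

\begin{proof}
Let $z$ be good. Take two copies $G_1$ and $G_2$ of $J^+$, and let $x$ be the source of $G_1$. Identify the source of $G_2$ with the vertex $z$ of $G_1$. For each $v\in N$, identify the vertex $\pi(v)$ of $G_2$ with the vertex $v$ of $G_1$. The two copies agree on $N\cup\{z\}$. Put
\[I=V(G_1)\setminus(N\cup\{x,z\}),\qquad B=V(G_2)\setminus(N\cup\{z\}),\]
so that $|I|=7-r$, $|B|=8-r$, and every vertex of $I$ dominates $z$. Give these $17-r$ vertices weight $1$, and add a point $c$ of weight $r$.

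We construct a kernel $U$ on these points whose weighted row sums all vanish. Let $U=1$ on the arcs of $G_1$ and $G_2$, and set $U(c,x)=U(c,z)=1$ and $U(b,x)=1$ for $b\in B$. Let $e(v)$ be the weighted sum of the entries defined so far in the row of $v$, and let $e(Z)=\sum_{v\in Z}e(v)$. The rows of $x$ and $z$ are complete, and $e(x)=e(z)=0$. It remains to define $U$ between $I$ and $B$, and between $c$ and $I\cup B\cup N$.

This is a flow problem. The pairs between $I$ and $B$ have capacity $1$, and the pairs containing $c$ have capacity $r$. Each $v\in I\cup B\cup N$ must have net outflow $-e(v)$; the row sum of $c$ then vanishes by antisymmetry. By the max-flow min-cut theorem, a solution exists provided that, for each $Z\subseteq I\cup B\cup N$, the capacity of the pairs leaving $Z$ is at least $|e(Z)|$. If $|Z\cap I|=i$ and $|Z\cap B|=j$, this capacity is
\[r|Z|+i(8-r-j)+j(7-r-i)=r|Z\cap N|+8i+7j-2ij.\]
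We bound the three parts of $e(Z)$ separately.
\begin{itemize}
\item A vertex $v\in N$ lies in $16-r$ arcs of $G_1\cup G_2$, and $d(v)+d(\pi(v))-d_N(v)$ of them leave $v$. So \eqref{eq:good} says exactly that $|e(v)|\leq r$.
\item In $e(Z\cap I)$, the arcs inside $Z\cap I$ cancel, and the arcs from $x$ cancel those to $z$. So $|e(Z\cap I)|\leq i(7-i)$.
\item In $e(Z\cap B)$, the arcs inside $Z\cap B$ cancel, and the arcs from $z$ cancel those to $x$. So $|e(Z\cap B)|\leq j(8-j)$.
\end{itemize}
The cut condition follows, since for integers $i$ and $j$,
\[8i+7j-2ij-i(7-i)-j(8-j)=(i-j)(i-j+1)\geq0.\]

After dividing the weights by $17$, we have a regular tournamenton $W=(1+U)/2$. The two copies give $t(J^+,W)\geq2\cdot17^{-9}>2^{-36}$, because $17^9=118587876497<2^{37}$.
\end{proof}

\begin{lem}\label{lem:good}
Every strongly connected tournament $J$ on eight vertices has a good vertex.
\end{lem}

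\begin{proof}
The degrees sum to $28$. By strong connectivity, the degrees of any $j$ vertices, where $1\leq j\leq7$, sum to more than $\binom j2$, and the same holds for in-degrees. So all degrees lie between $1$ and $6$, at most two equal $1$, at most two equal $6$, and at most four equal $2$. We use freely that any four vertices contain a copy of $TT_3$. We distinguish cases according to the minimum degree, which is at most $3$.

\medskip\noindent\emph{Case 1: the minimum degree is $1$.}
As at most two vertices have degree $1$, we can choose $z$ of degree $1$ whose out-neighbour $v$ has degree at least $2$. Then $z$ is good if some vertex has degree $7-d(v)$ or $8-d(v)$. For $d(v)=4$ take $v$, and for $d(v)=6$ take $z$. For $d(v)=2$ such a vertex exists, since otherwise the degrees sum to at most $1+2+6\cdot4=27$.

Suppose that $d(v)=3$ and no vertex has degree $4$ or $5$. Then the degrees must be $6,6,3,3,3,3,3,1$. Let $t_1\to t_2$ be the vertices of degree $6$. We show that $v$ is good. Its out-neighbourhood $N$ contains neither $z$ nor $t_2$.
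\begin{itemize}
\item If $t_1\in N$, then $N$ is transitive with source $t_1$. Map it onto a transitive triple of vertices of degree $3$.
\item If $t_1\notin N$ and $N$ is transitive, map its source to $t_2$ and its other vertices to two vertices of degree $3$.
\item If $N$ is cyclic, use the identity.
\end{itemize}
The middle expression in \eqref{eq:good} takes the values $7,5,6$ in the first two cases and $5,5,5$ in the third, as required.

Suppose that $d(v)=5$ and no vertex has degree $2$ or $3$. Then the degrees must be $5,5,4,4,4,4,1,1$. Let $z'$ be the other vertex of degree $1$, so that $z'\to z$. Choose $y$ of degree $4$ with $v\to y$. The out-neighbourhood of $y$ is transitive, in an order $p,q,z',z$ with $d(p),d(q)\in\{4,5\}$. The vertex $v$ dominates four vertices of degree at least $4$, so some copy of $TT_4$ has all its degrees in $\{4,5\}$. Map $p,q,z',z$ onto it. The values in \eqref{eq:good} lie in $[5,7]$, $[6,8]$, $[4,5]$ and $[5,6]$, respectively, so $y$ is good.

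\medskip\noindent\emph{Case 2: the minimum degree is $2$.}
Let $L$ be the set of vertices of degree $2$ or $3$, and $M$ the set of the others. The degree sum shows that $|L|,|M|\geq2$. We first note that
\begin{itemize}
\item[$(*)$] some vertex of maximum degree has an out-neighbour with degree in $[3,5]$.
\end{itemize}
If the maximum degree is $4$, take an arc inside $M$. Otherwise, a vertex of maximum degree has too many out-neighbours for all of them to have degree $2$ or $6$.

Let $z$ have degree $2$, with out-neighbours $p\to q$; note that $d(q)\leq5$. Then $z$ is good if there is an arc $p'q'$ with
\[7-d(p)\leq d(p')\leq9-d(p)\qquad\text{and}\qquad6-d(q)\leq d(q')\leq8-d(q).\]
If $d(p)\geq5$, then such an arc exists: take an arc inside $L$ if $d(q)\geq4$, the arc $zq$ if $d(q)=3$, and the arc $zp$ if $d(q)=2$.

Now choose $z$ of degree $2$ with as few out-neighbours of degree $2$ as possible. It has at most one, and if it has one, then at least three vertices have degree $2$. We may assume that $d(p)\leq4$.
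\begin{itemize}
\item Let $d(p)=2$. Then $d(q)\geq3$ and there is a third vertex of degree $2$, so the maximum degree is at least $5$. If $d(q)=3$, use $(*)$. If $d(q)=4$, take an arc leaving the set of vertices of degree at least $5$. If $d(q)=5$, then $q$ dominates every vertex other than $z$ and $p$; take the arc from $q$ to the third vertex of degree $2$.
\item Let $d(p)=3$. Take an arc inside $M$ if $d(q)=2$, use $(*)$ if $d(q)=3$, and take an arc from $M$ to $L$ if $d(q)\geq4$.
\item Let $d(p)=4$. If $d(q)\in\{3,4\}$, take $pq$. If $d(q)=5$, take an arc from $q$ to $L\setminus\{z\}$. If $d(q)=2$, any arc from a vertex with degree in $[3,5]$ to a vertex of $M$ will do, so suppose that there is none. Then $p$ is the only vertex of degree $4$ or $5$, and so some vertex has degree $6$. Choose $t$ of degree $6$ whose unique in-neighbour $z'$ does not have degree $6$. Then $d(z')=2$, and $t$ dominates the other out-neighbour of $z'$. So $z'$ is good, by the case $d(p)\geq5$ above.
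\end{itemize}

\noindent\emph{Case 3: the minimum degree is $3$.}
Here $\sum_v(d(v)-3)=4$. Let $z$ have degree $3$ and out-neighbourhood $N$. We need the values in \eqref{eq:good} to lie in $[5,8]$.

Suppose that $N$ is cyclic, so that its vertices have degree at most $5$. At least six vertices of $J$ have degree at most $4$. They do not induce a transitive tournament, as its sink would have degree at most $2$. Mapping $N$ onto a cyclic triangle among them gives \eqref{eq:good}.

Suppose that $N$ is transitive, in the order $p,q,s$, so that $d(q)\leq5$ and $d(s)\leq4$. If $d(p)\geq4$, map $N$ onto a transitive triple of vertices of degree $3$; there are at least four such vertices. If $d(p)=3$, choose $t$ with $d(t)\geq4$. At most one other vertex has degree at least $5$, so $t$ has two out-neighbours of degree at most $4$. Map $p$ to $t$, and map $q,s$ to these two out-neighbours. In both cases \eqref{eq:good} holds.
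\end{proof}

\begin{prop}\label{prop:nine}
Every tournament on nine vertices is abundant.
\end{prop}

\begin{proof}
If $H$ has no source and no sink, then $\Delta\leq6$ and Lemma~\ref{lem:degree} applies, since $15<2^4$. By passing to the converse, we may therefore assume that $H=J^+$, with source $x$. If $J$ is strongly connected, apply Lemmas~\ref{lem:glue} and~\ref{lem:good}.

Otherwise, $V(J)$ has a partition into non-empty sets $Z_1,Z_2$ with all arcs between them directed towards $Z_2$. Call a set of vertices a \emph{module} if each vertex outside it dominates all or none of it. If $|Z_2|=1$, then $Z_2\cup\{x\}$ is a module of $H^{Z_2}$. If $|Z_2|\geq2$, then $Z_2$ and $Z_1\cup\{x\}$ are modules of $H$. In either case, some switching of $H$ has a module of size $m\in\{2,3,4\}$. Let $T$ be obtained by contracting this module to a vertex of weight $m/9$, the other vertices having weight $1/9$. The contraction map is admissible, and
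\[2^{28}\cdot2^{-\binom m2}m^m\,9^{-9}\geq2^{29}\,9^{-9}>1.\]
So Lemma~\ref{lem:count} applies.
\end{proof}

We turn to six vertices, where three switching classes need individual attention. Let $D=H_{19}^+$, with source $y$ and arcs $v_i\to v_{i+1}$ and $v_i\to v_{i+2}$ for $i\in\mathbb Z_5$. Let $E$ and $F$ be the tournaments on $\{a_i,b_i:i\in\mathbb Z_3\}$ with arcs
\begin{align*}
E:&\quad a_i\to a_{i+1},\quad b_i\to b_{i+1},\quad a_i\to b_j\ \text{ for all }i,j;\\
F:&\quad a_i\to a_{i+1},\quad b_{i+1}\to b_i,\quad b_i\to a_i,\quad a_i\to b_j\ \text{ for }j\neq i.
\end{align*}
The map $a_i\mapsto2^i$, $b_i\mapsto-2^i$ is an isomorphism from $F$ to $P_7-0$.

\begin{lem}\label{lem:table}
Up to isomorphism and taking converses, every switching of $D$, $E$ or $F$ appears in Table~\ref{tab:six}.
\end{lem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
Tournament & Out-degrees & Description\\\hline
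$D$ & $5,2,2,2,2,2$ & $H_{19}^+$; embeds in $P_{11}$ as $(0,1,4,5,9,3)$\\
$D^{\{v_0\}}$ & $4,3,3,3,1,1$ & $Y_1$, in the order $y,v_1,v_2,v_0,v_3,v_4$\\
$D^{\{v_0,v_2\}}$ & $4,3,2,2,2,2$ & embeds in $P_{11}$ as $(1,0,10,9,4,5)$\\
$D^{\{v_2,v_3,v_4\}}$ & $5,3,3,2,1,1$ & $H_{17}^+$, with $H_{17}$ in the order $v_1,v_4,y,v_0,v_3$\\\hline
$E$ & $4,4,4,1,1,1$ & one cyclic triangle dominating another\\
$E^{\{a_0\}}$ & $5,3,2,2,2,1$ & $H_{12}^+$, with source $a_1$\\
$E^{\{a_0,b_0\}}$ & $4,3,3,2,2,1$ & embeds in $P_{11}$ as $(9,0,1,7,4,5)$\\\hline
$F$ & $3,3,3,2,2,2$ & embeds in $P_7$\\
$F^{\{a_0\}}$ & $4,3,3,2,2,1$ & embeds in $P_{11}$ as $(4,0,5,9,6,1)$\\
$F^{\{a_0,b_0\}}$ & $4,4,3,2,1,1$ & $Y_2$, in the order $b_2,b_0,b_1,a_1,a_0,a_2$\\
$F^{\{a_0,b_1\}}$ & $5,3,2,2,2,1$ & $H_{18}^+$, with $H_{18}$ in the order $a_2,b_0,b_1,b_2,a_0$\\\hline
\end{tabular}
\caption{The switchings of $D$, $E$ and $F$. Each embedding lists the images of $(y,v_0,\dots,v_4)$ or of $(a_0,a_1,a_2,b_0,b_1,b_2)$. The non-zero squares modulo $11$ are $1,3,4,5,9$.}
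\label{tab:six}
\end{table}

\begin{proof}
For $D^X$, we may assume that $y\notin X$ and view $X$ as a subset of $\mathbb Z_5$. Rotating $X$ does not change the isomorphism type, and the converse of $D^X$ is isomorphic to $D^{\mathbb Z_5\setminus(-X)}$. This leaves the four sets shown.

Let $G\in\{E,F\}$ and $S=\{a_0,a_1,a_2\}$. There is an isomorphism $\iota$ from $G$ to $G^S$ which exchanges the two triangles. For $E$ it exchanges $a_i$ and $b_i$, and for $F$ it exchanges $a_i$ and $b_{-i}$. Thus $G^X\cong G^{\iota(X)\triangle S}$. This replaces $(|X\cap S|,|X\setminus S|)=(i,j)$ by $(3-j,i)$, so after repeating it we may assume that $i,j\leq1$.

In $E$, the two triangles can be rotated independently, leaving $X=\emptyset,\{a_0\},\{b_0\},\{a_0,b_0\}$. In $F$, they can be rotated simultaneously, leaving these four sets together with $\{a_0,b_1\}$ and $\{a_0,b_2\}$. Finally, exchanging $a_i$ with $b_{-i}$ reverses all arcs of $E$, and exchanging $a_i$ with $b_i$ reverses all arcs of $F$. Hence $G^{\{b_0\}}$ is isomorphic to the converse of $G^{\{a_0\}}$, and $F^{\{a_0,b_2\}}$ to the converse of $F^{\{a_0,b_1\}}$. The descriptions in the table are read off from the arcs.
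\end{proof}

\begin{prop}\label{prop:six}
Every tournament on six vertices is abundant, except possibly $H_{12}^+$, $H_{17}^+$, $H_{18}^+$, $Y_1$, $Y_2$ and their converses.
\end{prop}

\begin{proof}
Switching at the in-neighbourhood of a vertex shows that the class of $H$ contains some $J^+$. There are twelve tournaments $J$ on five vertices (see~\cite[Figure 1]{NRS}). Apart from $H_{12},H_{17},H_{18}$ and $H_{19}$, they are
\[TT_5,\quad (C_3^+)^+,\quad (C_3^+)^-,\quad (C_3^-)^-,\quad T[2,1,1]^+,\quad T[2,1,1]^-,\quad T[3,1,1],\quad T[2,2,1].\]
For each of these eight, \eqref{eq:plus} gives $\tau(H)\geq2$. Since $2^3\cdot2>\binom62$, Lemma~\ref{lem:twins} applies.

In the other four cases, Table~\ref{tab:six} shows that $H$ lies in the class of $D$, $E$ or $F$. So we may assume that $H$ appears in the table. The $55$ automorphisms $x\mapsto\alpha x+\beta$ of $P_{11}$, where $\alpha$ is a non-zero square, act freely on the embeddings of $H$. Hence, if $H$ embeds in $P_{11}$, then
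\[t(H,W_{P_{11}})\geq\frac{55}{11^6}>2^{-15},\]
because $55\cdot2^{15}=1802240>1771561=11^6$. In the same way, $t(F,W_{P_7})\geq21/7^6>2^{-15}$. Placing the two triangles of $E$ in consecutive parts of $W_{C_3}$ gives $t(E,W_{C_3})\geq3\cdot3^{-6}\cdot2^{-6}>2^{-15}$. The remaining rows are the five tournaments in the statement.
\end{proof}

For seven vertices, we apply Lemma~\ref{lem:count} to very symmetric hosts. A \emph{symmetry} of $T$ is an isomorphism from $T$ onto one of its switchings. Composing an admissible map with a symmetry gives another admissible map. The two rotations and $\iota$ generate $18$ symmetries of $E$.

We also use the well known symmetries of $P_q^+$. Represent $x\in\mathbb Z_q$ by the vector $(1,x)$ and the source $\infty$ by $(0,-1)$. Then $u\to v$ exactly when $\det(u,v)$ is a non-zero square. Rescaling these vectors amounts to switching, so $\mathrm{PSL}(2,q)$ acts by symmetries. This group has order $168$ for $q=7$ and $660$ for $q=11$, and only its identity fixes three vertices.

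\begin{prop}\label{prop:seven}
Every tournament on seven vertices is abundant, except possibly those with $\tau=0$ and $\delta\in\{10,12\}$. The latter form two switching classes.
\end{prop}

\begin{proof}
There are exactly twelve switching classes on seven vertices~\cite{BC}. We exhibit twelve distinct ones, in three groups of four.
\begin{enumerate}[(a)]
\item Take $TT_7$, and the blow-ups of a diamond with transitive parts of sizes $(4,1,1,1)$, $(3,2,1,1)$ and $(2,2,2,1)$. These have $\tau\geq2$. As a diamond has no twins, they have $\delta=0,4,6,8$.
\item Let $D_y$, $D_v$, $E_a$ and $F_a$ be obtained by replacing one vertex with a pair of twins: $y$ in $D$, $v_0$ in $D$, $a_0$ in $E$ and $a_0$ in $F$, respectively. By \eqref{eq:plus} and Table~\ref{tab:six}, we have $\tau(D)=\tau(E)=\tau(F)=0$. So these four tournaments have $\tau=1$, and the class of each determines the class of the tournament from which it came. The classes of $D$, $E$ and $F$ are distinct, by Lemma~\ref{lem:table} and the out-degrees in the table. The tournament $D$ has five diamonds, all containing $y$ and three containing $v_0$. Hence $\delta(D_y)=10$ and $\delta(D_v)=8$.
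\item Take $E^+$, $Y_2^+$, $(F^{\{a_0\}})^+$ and $P_7$. These have $\tau=0$. We have $\delta(P_7)=14$ and $\delta(E)=\delta(F)=6$, while $E$, $Y_2$ and $F^{\{a_0\}}$ have $2$, $4$ and $6$ cyclic triangles. By \eqref{eq:plus}, the four tournaments have $\delta=8,10,12,14$.
\end{enumerate}

Lemma~\ref{lem:diamonds} covers every class with $\delta\leq8$. Apart from the two classes in the statement, this leaves those of $P_7$, $F_a$, $E_a$ and $D_y$. We apply Lemma~\ref{lem:count} with uniform weights; its hypothesis depends only on the switching class.

For $P_7$, take $T=P_7^+$. There are at least $168$ injective admissible maps, and $2^{15}\cdot168>8^7$. For $F_a$, the same host has at least $168$ admissible maps with $\kappa=1$, and $2^{15}\cdot84>8^7$. For $E_a$, take $T=E$. There are at least $18$ admissible maps with $\kappa=1$, and $2^{15}\cdot9=294912>279936=6^7$.

For $D_y$, take $T=P_{11}^+$. Send $v_0,\dots,v_4$ to $1,4,5,9,3$, and send the two twins, with the dominating one first, to $(\infty,0)$, $(\infty,\infty)$ or $(0,0)$. These three admissible maps have $\kappa=0,1,1$. They agree on five vertices with distinct images, so they lie in three different orbits of $\mathrm{PSL}(2,11)$, each of size $660$. Finally,
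\[2^{15}\cdot660\left(1+\tfrac12+\tfrac12\right)=43253760>35831808=12^7.\qedhere\]
\end{proof}

\section{Positive Results}\label{sec:pos}

In a regular tournamenton, all out-neighbourhoods have the same measure. This allows Theorem~\ref{th:H17} to be applied inside each of them. The same observation was used in~\cite{NRS} for $C_3^+$ and $C_3^-$.

\begin{thm}\label{th:positive}
Let $H\in\{H_{17}^+,H_{17}^-\}$. Every regular tournamenton $W$ satisfies $t(H,W)\leq2^{-15}$, with equality if and only if $W\equiv1/2$.
\end{thm}

\begin{proof}
The two tournaments are converses of one another, so we may take $H=H_{17}^+$. For almost every $x$, regularity says that $2W(x,y)\,dy$ is a probability measure. Let $W_x$ be the function $W$, regarded as a tournamenton with respect to this measure. For every tournament $J$,
\begin{equation}\label{eq:local}
t(J^+,W)=2^{-v(J)}\int t(J,W_x)\,dx.
\end{equation}
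Taking $J=H_{17}$ and applying Theorem~\ref{th:H17} gives $t(H,W)\leq2^{-15}$.

If equality holds, then $W_x\equiv1/2$ for almost every $x$. Now \eqref{eq:local} with $J=TT_4$ gives $t(TT_5,W)=2^{-4}\cdot2^{-6}=2^{-10}$. So $W\equiv1/2$, by Theorem~\ref{th:H17} again. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use Lemma~\ref{lem:abundant} throughout. Part \ref{it:nine} follows from Theorem~\ref{th:known} and Proposition~\ref{prop:nine}.

The tournaments $H_{17}^\pm$ are neither transitive nor strongly connected, so they are not standard. They are therefore exceptional, by Theorem~\ref{th:positive} and Proposition~\ref{prop:limit}. The rest of \ref{it:six} is Proposition~\ref{prop:six}, since $Y_2$ is isomorphic to its converse.

Part \ref{it:seven} follows from Proposition~\ref{prop:seven}, because a switching class on seven vertices contains at most $2^6$ tournaments.

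For \ref{it:eight}, let $H$ have eight vertices. If $\tau(H)\geq1$, then Lemma~\ref{lem:twins} applies, as $2^5>\binom82$. If $\delta(H)\leq17$, then Lemma~\ref{lem:diamonds} applies, as $68<\binom84$. If all in-degrees and out-degrees are at least two, then $\Delta\leq3$ and Lemma~\ref{lem:degree} applies, as $11<2^{7/2}$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The classification sought in~\cite{NRS} is now complete except on six, seven and eight vertices. By Theorem~\ref{th:main}, the largest exceptional tournament has one of these three orders. We were unable to determine which.

\begin{ques}
Is there an exceptional tournament on seven or eight vertices?
\end{ques}

A single blow-up falls well short on eight vertices. Suppose that a regular tournamenton contains a blow-up of $J^+$, where $v(J)=7$, in which the part of the source has measure $w$. The other seven parts then have total measure at most $(1-w)/2$. So the blow-up contributes at most $w((1-w)/14)^7\leq2^{-31}$ to the density, which is one eighth of the random density. In the corresponding calculation on nine vertices the shortfall is less than a factor of two, and Lemma~\ref{lem:glue} makes it up with a second copy.

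Up to taking converses, four cases remain on six vertices.

\begin{ques}
Which of $H_{12}^+$, $H_{18}^+$, $Y_1$ and $Y_2$ force quasirandomness in regular tournaments?
\end{ques}

\end{document}
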